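\documentclass[10pt,a4paper]{article}
\usepackage{times,geometry,amsmath,amssymb,amsthm,enumerate,titlesec,hyperref}
\titlelabel{\thetitle.\quad}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{claim}{\par\medskip\noindent\underline{Claim:}\ }{\par}
\newenvironment{claimproof}{\par\smallskip\noindent\underline{Proof:}\ }{\hfill$\dagger\dagger$\par\medskip}

\newcommand{\m}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\vph}{\varphi}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dis}{dis}

\title{Three-Dimensional Ricci Limit Spaces as Direct Limits of Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

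\begin{document}
\maketitle

\begin{abstract}
McLeod and Topping \cite{MT1} proved that a weakly noncollapsed three-dimensional Ricci limit space admits a homeomorphism onto a smooth manifold that is bi-H\"older on every compact set. They passed from the local theory of Simon and Topping \cite{ST2} to this global statement by constructing pyramid Ricci flows and proving a compactness theorem for them. We replace both steps by an elementary argument about distance functions. The smooth manifold is an increasing union of balls taken from a sparse subsequence of the approximating manifolds. The key observation is that if the subsequence is sparse enough, then at any given length scale only two of the infinitely many gluing maps have a significant effect, so that a H\"older estimate survives in the limit.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Fix $\al_0,v_0>0$, and consider complete, smooth, pointed Riemannian manifolds $(\m,g,x_0)$ of a given dimension for which
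\begin{equation}\label{hyp}
\Ric_g\geq-\al_0\ \text{ on }\m\qquad\text{and}\qquad \Vol\B_g(x_0,1)\geq v_0 .
\end{equation}
By Gromov's theorem, each sequence of such manifolds has a subsequence with a pointed Gromov-Hausdorff limit. The limit is called a \emph{weakly noncollapsed} Ricci limit space, the word `weakly' signalling that unit balls far from the base point may have very small volume.

Cheeger and Colding \cite{CC} showed that such a space is locally bi-H\"older to a smooth manifold near its regular set. In dimension three, Ricci flow gives information at the singular points too. Following work of Simon \cite{Simon} and Hochard \cite{Hochard}, Simon and Topping \cite{ST1,ST2} proved that each ball in the limit is bi-H\"older to an open subset of a smooth Riemannian manifold. The smooth structures obtained in this way from different balls are not known to be compatible. The passage to a single smooth manifold is the main result of McLeod and Topping \cite[Theorem 1.1]{MT1}, and our purpose is to give a short proof of it.

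\begin{theorem}[{\bf\em Global regularity; McLeod-Topping}]\label{main}
Let $(\m_i,g_i,x_i)$ be complete, smooth, pointed Riemannian three-manifolds, all satisfying \eqref{hyp} with the same $\al_0$ and $v_0$.

Then a subsequence of $(\m_i,d_{g_i},x_i)$ has a pointed Gromov-Hausdorff limit $(M,d,x_0)$ in which $M$ is a smooth three-manifold and $d$ is a complete distance metric inducing the manifold topology. For every smooth complete Riemannian metric $g$ on $M$, the identity $(M,d)\to(M,d_g)$ is bi-H\"older on each compact subset of $M$.
\end{theorem}

\noindent
The proof in \cite{MT1} repeatedly stops a local Ricci flow, improves its estimates and restarts it on a smaller ball. The resulting \emph{pyramid} flows are shown to converge, by applying compactness at countably many times. The limit flows are then patched together, $d$ is recovered at time zero, and $(M,d)$ is identified with the Gromov-Hausdorff limit. In \cite{MT2} the construction is refined and, with the help of work of Lai \cite{Lai} and Hochard, extended to higher dimensions; the compactness argument stays the same. We know of no other proof of Theorem \ref{main}. Bru\`e, Pigati and Semola \cite{BPS} show without Ricci flow that the limit is a topological manifold, but that statement carries no H\"older control. The uniqueness theorems of Flower, Lee and Schulze \cite{FLS} can identify the smooth structures underlying different flows, but they require complete flows with lower sectional curvature bounds.

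Our approach is to glue together balls in the manifolds $\m_i$ themselves. To describe the gluing maps we need some notation. For $a,b\geq0$, $A\geq1$ and $\theta\in(0,1]$, we write
$$a\sim_{A,\theta}b\qquad\text{if}\qquad a\leq Ab^\theta\ \text{ and }\ b\leq Aa^\theta .$$
These relations compose:
\begin{equation}\label{compose}
a\sim_{A,\theta}b\ \text{ and }\ b\sim_{A',\theta'}c\qquad\Longrightarrow\qquad a\sim_{AA',\theta\theta'}c .
\end{equation}
A relation between distance functions holds \emph{on} a set if it holds for each pair of points of that set. For a map $f:(X,d_X)\to(Y,d_Y)$ we put $f^*d_Y(x,y):=d_Y(f(x),f(y))$ and $\dis f:=\sup|f^*d_Y-d_X|$. Manifolds are connected and without boundary, and subsets carry the restricted ambient distance.

\begin{theorem}[{\bf\em Comparison maps}]\label{comparison}
For each $m\in\N$ there is an exponent $\theta_m=\theta_m(\al_0,v_0)\in(0,1)$ such that the following holds. Let $(\m_i,g_i,x_i)$ be as in Theorem \ref{main}, and let $k\in\N$. Then every infinite subset of $\N$ contains an infinite set $I$ for which there are smooth embeddings
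$$f_{ij}:\B_{g_i}(x_i,k)\to\m_j,\qquad f_{ij}(x_i)=x_j,\qquad i,j\in I,$$
with these properties.
\begin{enumerate}[(i)]
\item $\dis f_{ij}\to0$ as $i,j\to\infty$ in $I$.
\item Each $f_{ij}$ is bi-Lipschitz, with a constant that may depend on $i$ and $j$.
\item $f_{ij}^*d_{g_j}\sim_{40k,\theta_m}d_{g_i}$ on $\B_{g_i}(x_i,m)$, for each $m\in\{1,\ldots,k\}$.
\end{enumerate}
\end{theorem}

\noindent
It matters that $\theta_m$ is independent of $k$. The growth of the constant $40k$ does no harm, and this is why one local Ricci flow on each ball is enough.

Choosing one such map for each $k$, we embed a ball of radius $1$ into a ball of radius $2$ in a later manifold, that ball into one of radius $3$, and so on. The union is $M$, and $d$ is the limit of the distance functions. The difficulty is that H\"older exponents multiply under composition, so we appear to be left with exponent zero. However, if the subsequence is very sparse and we look at two points a small distance $r$ apart, then the maps fall into three groups. The early ones are bi-Lipschitz, with a combined constant bounded by a small power of $1/r$. The late ones change distances by at most $r/2$ in total. Only \emph{two} maps lie in between, and we use the H\"older estimate for these alone.

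Since $M$ is made from pieces of the $\m_i$, the supplement \cite[Theorem 1.5]{MT1} to the main theorem comes with no further work.

\begin{theorem}[{\bf\em Smooth approximating maps; McLeod-Topping}]\label{approx}
The subsequence and the limit in Theorem \ref{main} can be chosen so that, after relabelling, there are smooth embeddings $\vph_i:\B_d(x_0,i)\to\m_i$ with $\vph_i(x_0)=x_i$ and the following properties whenever $0<r<R$.

The distances $\vph_i^*d_{g_i}$ converge uniformly to $d$ on $\B_d(x_0,R)$. For large $i$, the restriction of $\vph_i$ to this ball is bi-H\"older, with an exponent determined by $\al_0$, $v_0$ and $R$ and a constant independent of $i$, and its image contains $\B_{g_i}(x_i,r)$.
\end{theorem}

\noindent
Beyond textbook material we quote three results, stated in Appendix \ref{app}: the mollification theorem and the local lemma of Simon and Topping, and Cheeger-Gromov compactness. Each concerns balls of one fixed radius, and all belong to the local theory from which \cite{MT1} also starts. Given these, we never extend or restart a Ricci flow, improve a lower Ricci bound, or take a limit of flows. Correspondingly, we do not recover the existence results for Ricci flow in \cite[Theorems 1.2--1.4]{MT1}. Nor do we recover the sharper estimates that appear in the course of the proof there, such as the local Lipschitz bound for one direction of the identity map.

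Several ideas are borrowed. The H\"older estimate in Section \ref{sec_moll} is a localised form of the argument in \cite[Lemma 3.1]{ST2}. The rescaling that frees the constant of the local lemma from the lower Ricci bound appears in \cite[Lemma A.1]{MT1}. That paper also obtains $M$ as a direct limit, there of the domains of limit flows. Making an infinite composition converge to a homeomorphism by choosing each map small relative to its predecessors is a classical device in topology, see e.g.\ \cite{AB}, and bi-H\"older maps arise as infinite compositions in the Reifenberg theorem of \cite[Appendix 1]{CC}, where the factors have Lipschitz constants close to one. What we add is the observation that a common H\"older exponent for the factors is enough. This is the content of the lemma in Section \ref{sec_fast} together with the order of choices in Section \ref{sec_limit}. Theorem \ref{comparison} is proved in Sections \ref{sec_moll} and \ref{sec_comp}.

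\section{The Fast Convergence Lemma}\label{sec_fast}

A limit of metrics satisfying H\"older estimates with growing constants still satisfies a H\"older estimate, provided that the convergence is much faster than the growth.

\begin{lemma}[{\bf\em Fast Convergence Lemma}]\label{fast}
Let $(U,\rho)$ be a bounded metric space, let $\theta\in(0,1]$ and $n\in\N$, and let $2\leq Q_n\leq Q_{n+1}\leq\cdots$. Set $\ep_k:=Q_k^{-k}$. Suppose that $d_n,d_{n+1},\ldots$ are distance metrics on $U$ such that
\begin{equation}\label{fast_hyp}
|d_{k+1}-d_k|\leq\ep_k\qquad\text{and}\qquad d_{k+1}\sim_{Q_k,\theta}\rho\qquad\text{for all }k\geq n .
\end{equation}
Then $d:=\lim d_k$ exists, $|d-d_k|\leq2\ep_k$, and there is a constant $C$ such that
$$d\sim_{C,\theta/2}\rho\qquad\text{and}\qquad d_j\sim_{C,\theta/2}\rho\quad\text{for all }j>n.$$
In particular, $d$ is a distance metric inducing the same topology as $\rho$.
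\end{lemma}

\begin{proof}
Because $\ep_{k+1}\leq\ep_k/2$, the limit exists and $|d-d_k|\leq2\ep_k$. Fix an integer $l\geq\max\{n,2/\theta\}$, so that
\begin{equation}\label{Qsmall}
Q_k=\ep_k^{-1/k}\leq\ep_k^{-\theta/2}\qquad\text{for all }k\geq l .
\end{equation}
We have $d\leq d_{l+1}+1\leq D:=Q_l(\sup\rho)^\theta+1$. Put $C:=2Q_lD\geq4$. Given $x,y\in U$, write $r:=d(x,y)$ and $s:=\rho(x,y)$.

If $r=0$, then $s\leq Q_k(2\ep_{k+1})^\theta\leq\ep_k^{\theta/2}$ for every $k\geq l$, and so $s=0$.

If $r>0$, let $k\geq l$ be the least integer with $4\ep_{k+1}\leq r$. Then $r/2\leq d_{k+1}(x,y)\leq2r$, and \eqref{fast_hyp} gives
\begin{equation}\label{rs}
s\leq2Q_kr^\theta\qquad\text{and}\qquad r\leq2Q_ks^\theta .
\end{equation}
Moreover $2Q_k\leq Cr^{-\theta/2}$. When $k=l$ this holds because $r\leq D$, and when $k>l$ it follows from \eqref{Qsmall} because minimality gives $\ep_k>r/4$. Thus \eqref{rs} yields $s\leq Cr^{\theta/2}$ and $r^2\leq Dr^{1+\theta/2}\leq C^2s^\theta$, which together say that $r\sim_{C,\theta/2}s$.

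Finally, for $j>n$ the sequence $k\mapsto d_{\min\{k,j\}}$ also satisfies \eqref{fast_hyp}, so its limit $d_j$ obeys the same estimate with the same $C$.
\end{proof}

\section{Mollification with Local Exponents}\label{sec_moll}

This is the only section in which Ricci flow appears. We flow on a large ball, and observe that the H\"older exponent on a smaller ball depends only on the smaller radius.

\begin{lemma}[{\bf\em Local exponents}]\label{moll}
For each $m\in\N$ there is an exponent $\ga_m=\ga_m(\al_0,v_0)\in(0,1)$ such that the following holds. If $(\m^3,g,x_0)$ is complete and satisfies \eqref{hyp}, and $k\in\N$, then $\Om:=\B_g(x_0,19k)$ carries a smooth Riemannian metric $h$ with these properties.
\begin{enumerate}[(a)]
\item $\B_h(x_0,18k)\subset\subset\Om$. The volume of this ball has a positive lower bound, and each $|\nabla^l\Rm|_h$, $l\geq0$, has an upper bound, depending only on $\al_0$, $v_0$, $k$ and (in the latter case) $l$.
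\item $\B_g(x_0,k)\subset\B_h(x_0,2k)$ and $\B_h(x_0,4k)\subset\B_g(x_0,5k)$.
\item $d_h\leq2d_g$ and $d_g\leq10k\,d_h^{\ga_m}$ on $\B_g(x_0,m)$, for each $m\in\{1,\ldots,5k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Bishop-Gromov there is $v_m=v_m(\al_0,v_0)>0$ such that
\begin{equation}\label{vol}
\Vol\B_g(z,r)\geq v_mr^3\qquad\text{for all }z\in\B_g(x_0,m+3)\text{ and }r\in(0,1].
\end{equation}
With $C_0(\cdot)$ and $\hat T(\cdot)$ as in the local lemma \ref{local}, define
$$C_m:=C_0(v_m)\qquad\text{and}\qquad\ga_m:=\frac1{1+4C_m}.$$

Now fix $k$. Apply the mollification theorem \ref{STmoll} to $(20k)^{-2}g$ with $\ep=\frac1{20}$, and scale back. This gives constants $T,b>0$ and $\al\geq1$, depending only on $\al_0$, $v_0$ and $k$, and a Ricci flow $g(t)$ on $\Om$ for $t\in[0,T]$, starting at $g$, with $\Ric_{g(t)}\geq-\al$ and $\B_{g(t)}(x_0,18k)\subset\subset\Om$. For all $s,t\in[0,T]$ it satisfies
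\begin{equation}\label{dist}
d_g-b\sqrt t\leq d_{g(t)}\leq e^{\al t}d_g\qquad\text{on }\B_{g(s)}(x_0,8k).
\end{equation}
Decrease $T$, keeping the same dependencies, until
$$b\sqrt T\leq1,\qquad 8k(e^{\al T}-1)\leq1\qquad\text{and}\qquad\al T\leq\min_{1\leq m\leq5k}\hat T(v_m),$$
and set $h:=g(T)$. Part (a) is contained in Theorem \ref{STmoll}. From \eqref{dist} we obtain the first inequality of (c), and also
\begin{equation}\label{balls}
\B_g(x_0,r)\subset\B_{g(t)}(x_0,r+1)\qquad\text{and}\qquad\B_{g(t)}(x_0,r)\subset\B_g(x_0,r+1)
\end{equation}
for $r\leq8k$ and $t\in[0,T]$. These inclusions imply (b).

It remains to prove the second inequality of (c). Let $m\leq5k$ and $z\in\B_g(x_0,m+3)$. By \eqref{balls} we have $\B_{g(t)}(z,1)\subset\B_{g(t)}(x_0,m+5)\subset\subset\Om$ for all $t$. The rescaled flow $\al g(t/\al)$, $t\in[0,\al T]$, therefore has relatively compact unit balls about $z$. Its Ricci curvature is at least $-1$, and by \eqref{vol} with $r=\al^{-1/2}$ its initial unit ball about $z$ has volume at least $v_m$. Applying Lemma \ref{local} and scaling back, we find $|\Rm|_{g(t)}(z)\leq C_m/t$. Hence
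\begin{equation}\label{ric}
\Ric_{g(t)}\leq\frac{2C_m}t\qquad\text{on }\B_g(x_0,m+3)\times(0,T].
\end{equation}

Take distinct $x,y\in\B_g(x_0,m)$ and put $\delta:=d_h(x,y)$. If $\delta\geq1$ we are done, because $d_g(x,y)\leq10k$. If $\delta<1$, then by \eqref{balls} there is a minimising $h$-geodesic $\sigma$ from $x$ to $y$, and it lies in $\B_h(x_0,m+2)\subset\B_g(x_0,m+3)$. By \eqref{ric}, the $g(t)$-length $\ell(t)$ of the fixed curve $\sigma$ satisfies $\ell'\geq-2C_m\ell/t$, and $\ell(T)=\delta$. Integrating, and using \eqref{dist}, we obtain
$$d_g(x,y)\leq\ell(t)+b\sqrt t\leq(T/t)^{2C_m}\delta+(t/T)^{1/2}\qquad\text{for all }t\in(0,T].$$
At $t=T\delta^{2\ga_m}$ the right-hand side equals $2\delta^{\ga_m}$.
\end{proof}

\section{Comparison Maps - Proof of Theorem \ref{comparison}}\label{sec_comp}

\begin{proof}[Proof of Theorem \ref{comparison}]
Set $\theta_m:=\ga_{m+1}$. For the given $k$, let $h_i$ be the metric on $\Om_i\subset\m_i$ supplied by Lemma \ref{moll}. Part (a) of that lemma allows us to apply the compactness theorem \ref{CG}. Along a subsequence of the given indices, we obtain a pointed manifold $(N,h,p)$ with $\B_h(p,17k)\subset\subset N$, and smooth embeddings $\Phi_i:\B_h(p,17k)\to(\Om_i,h_i)$ that send $p$ to $x_i$ and change the length of every curve by a factor between $\frac45$ and $\frac54$.

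A curve starting at $x_i$ with $h_i$-length at most $12k$ cannot leave the image of $\Phi_i$, since until it does so its preimage is confined to the compact set $\overline{\B_h(p,15k)}$. Writing $K:=\overline{\B_h(p,3k)}$, we deduce that
\begin{equation}\label{K}
\B_{h_i}(x_i,2k)\subset\Phi_i(K)\subset\B_{h_i}(x_i,4k)\qquad\text{and}\qquad\tfrac45d_h\leq\Phi_i^*d_{h_i}\leq\tfrac54d_h\ \text{ on }K.
\end{equation}
For the distance bounds, note that an almost minimising curve between points of $K$ stays in $\B_h(p,10k)$, while one between points of $\Phi_i(K)$ starts within distance $4k$ of $x_i$ and has length less than $8k$. Together with (b), the inclusions give
$$\B_{g_i}(x_i,k)\subset\Phi_i(K)\subset\B_{g_i}(x_i,5k).$$

By (c) and \eqref{K}, the distance metrics $\rho_i:=\Phi_i^*d_{g_i}$ satisfy $\rho_i\leq10k(2d_h)^{\ga_{5k}}$ on $K$. The triangle inequality then makes them a bounded equicontinuous family of functions on $K\times K$. By Arzel\`a-Ascoli they converge uniformly along some infinite set $I$ of indices, and we may assume that $|\rho_i-\rho_j|\leq1$ for all $i,j\in I$. Define
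$$f_{ij}:=\Phi_j\circ\Phi_i^{-1}\quad\text{on }\B_{g_i}(x_i,k).$$

Since $\dis f_{ij}\leq\sup|\rho_i-\rho_j|$, we have (i). A diffeomorphism between open subsets of Riemannian manifolds is bi-Lipschitz on each compact subset, and applying this to $\Phi_j\circ\Phi_i^{-1}$ on $\Phi_i(K)$ gives (ii). Finally, let $m\leq k$. As $\dis f_{ij}\leq1$, the map $f_{ij}$ sends $\B_{g_i}(x_i,m)$ into $\B_{g_j}(x_j,m+1)$. We may thus use (c) with radius $m+1$ in both manifolds, and \eqref{K} in between, to obtain
$$f_{ij}^*d_{g_j}\leq10k\,(f_{ij}^*d_{h_j})^{\theta_m}\leq10k\,(2d_{h_i})^{\theta_m}\leq40k\,d_{g_i}^{\theta_m}\qquad\text{on }\B_{g_i}(x_i,m).$$
The same chain with the two manifolds interchanged gives $d_{g_i}\leq40k\,(f_{ij}^*d_{g_j})^{\theta_m}$, which completes (iii).
\end{proof}

\section{Direct Limit Construction - Proof of Theorems \ref{main} and \ref{approx}}\label{sec_limit}

\begin{proof}[Proof of Theorem \ref{main}]
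Applying Theorem \ref{comparison} for $k=1,2,\ldots$ in turn gives infinite sets $I_1\supset I_2\supset\cdots$ and maps $f^k_{ij}$ for $i,j\in I_k$.

\medskip\noindent\emph{The subsequence.}
We will choose indices $i_1<i_2<\cdots$ with $i_k\in I_k$. As soon as $i_k$ and $i_{k+1}$ are both known, we put $f_k:=f^k_{i_ki_{k+1}}$ and fix a bi-Lipschitz constant $L_k\geq1$ for it. When the time comes to choose $i_k$, the maps $f_1,\ldots,f_{k-2}$ are therefore already determined, and so are the numbers
\begin{equation}\label{Q}
Q_k:=(40k)^2L_1\cdots L_{k-2}\qquad\text{and}\qquad\ep_k:=Q_k^{-k},
\end{equation}
an empty product being $1$. Using (i), choose $i_k\in I_k$ beyond the earlier indices and so large that $\dis f^k_{i_kj}\leq\ep_k$ for \emph{all} $j\in I_k$ with $j\geq i_k$. Whatever the next choice may be, we then have $\dis f_k\leq\ep_k$. Note that $\sum_k\ep_k<\frac12$.

Relabel so that $i_k$ becomes $k$. Let $U_k:=\B_{g_k}(x_k,k)$, and let $d_k$ be the restriction of $d_{g_k}$ to $U_k$. Since $f_k(x_k)=x_{k+1}$ and $\dis f_k<1$, the map $f_k$ is a diffeomorphism from $U_k$ onto an open subset of $U_{k+1}$.

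\medskip\noindent\emph{The manifold and its distance.}
Identify each $U_k$ with $f_k(U_k)\subset U_{k+1}$, and let
$$M:=\bigcup_{k\in\N}U_k .$$
The charts of the $U_k$ together form a smooth atlas on $M$, for which each $U_k$ is open. An increasing union of a sequence of connected, Hausdorff, second countable open sets has the same three properties, so $M$ is a smooth three-manifold. The points $x_k$ become a single point $x_0\in M$, and
\begin{equation}\label{step}
|d_{k+1}-d_k|\leq\ep_k\qquad\text{on }U_k .
\end{equation}

Fix $m\in\N$. Summing \eqref{step} shows that $U_m\subset\B_{g_k}(x_k,m+1)$ for every $k\geq m+1$. Hence for $k\geq m+2$ we may apply (iii), with radius $m+1$, to the two maps $f_{k-1}$ and $f_k$. For $f_m,\ldots,f_{k-2}$ we use the bi-Lipschitz bounds instead. On $U_m$, this gives
$$d_m\ \sim_{L_1\cdots L_{k-2},\,1}\ d_{k-1}\ \sim_{40k,\,\theta_{m+1}}\ d_k\ \sim_{40k,\,\theta_{m+1}}\ d_{k+1}.$$
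By \eqref{compose} and \eqref{Q} it follows that $d_{k+1}\sim_{Q_k,\theta}d_m$, where $\theta:=\theta_{m+1}^2$. The fast convergence lemma \ref{fast} now applies with $(U,\rho)=(U_m,d_m)$ and $n=m+2$. It provides a constant $C$, depending on $m$ and on the sequence, such that $d:=\lim d_k$ satisfies
\begin{equation}\label{holder}
d\sim_{C,\theta/2}d_m\qquad\text{and}\qquad d_k\sim_{C,\theta/2}d_m\ \text{ for all }k>m+2\qquad\text{on }U_m .
\end{equation}
As $m$ was arbitrary, $d$ is a distance metric on the whole of $M$. Summing \eqref{step} once more gives
\begin{equation}\label{close}
|d-d_k|\leq2\ep_k\qquad\text{on }U_k .
\end{equation}

\begin{claim}
Whenever $0<R\leq k$, we have
\begin{equation}\label{sandwich}
\B_d(x_0,R-2\ep_k)\subset\B_{g_k}(x_k,R)\subset\B_d(x_0,R+2\ep_k).
\end{equation}
\end{claim}

\begin{claimproof}
In view of \eqref{close}, we need only show that $d(x_0,x)\geq k-2\ep_k$ for $x\in M\setminus U_k$. Take $s\in(0,k)$, and $j>k$ so large that $x\in U_j$. A minimising $g_j$-geodesic from $x_0$ to $x$ stays in the ball $U_j$. It must leave the set $\{z\in U_k:d_k(x_0,z)\leq s\}$, which is compact because $\m_k$ is complete, and so it contains a point $z\in U_k$ with $d_k(x_0,z)=s$. By \eqref{step},
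$$d_j(x_0,x)\geq d_j(x_0,z)\geq s-2\ep_k .$$
Now let $j\to\infty$ and $s\uparrow k$.
\end{claimproof}

\noindent\emph{The conclusions.}
By the claim, every $d$-bounded set lies in a compact subset of some $U_m$. On the open set $U_m$, the metric $d$ induces the manifold topology, by \eqref{holder}. Thus $d$-balls are open in $M$ and the two topologies agree on each of them, so they agree on $M$. Closed $d$-bounded sets are then compact, and $d$ is complete.

For $k\geq R$, the inclusion $\B_{g_k}(x_k,R)\hookrightarrow(M,d)$ sends $x_k$ to $x_0$ and has distortion at most $2\ep_k$, and its image contains $\B_d(x_0,R-2\ep_k)$. Hence $(\m_k,d_{g_k},x_k)\to(M,d,x_0)$ in the pointed Gromov-Hausdorff sense \cite[Definition 8.1.1]{BBI}.

Finally, let $g$ be a smooth Riemannian metric on $M$. Any compact subset of $M$ lies in some $U_m$, and on that subset $d_g$ and $d_m$ are bi-Lipschitz equivalent, because $g$ and $g_m$ are both smooth on $U_m$. By \eqref{holder}, $d$ and $d_g$ are bi-H\"older equivalent there.
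\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
By \eqref{sandwich} we have $\B_d(x_0,k-1)\subset U_k\subset\m_k$. Let $\vph_k$ be this inclusion, so that $\vph_k(x_0)=x_k$ and $\vph_k^*d_{g_k}=d_k$. The uniform convergence follows from \eqref{close}, and the assertion about images from the second inclusion of \eqref{sandwich}. The ball $\B_d(x_0,R)$ lies in $U_m$ for $m:=\lceil R\rceil+1$, where \eqref{holder} and \eqref{compose} give $d_k\sim_{C^2,\theta^2/4}d$ for all $k>m+2$. Here $\theta=\theta_{m+1}^2$ depends only on $\al_0$, $v_0$ and $R$. Discarding the first manifold and writing $i=k-1$ gives the statement.
\end{proof}

\appendix

\section{Appendix - Quoted Results}\label{app}

The manifolds and flows in this appendix need not be complete. We normalise $|\Rm|$ so that it bounds the absolute values of the sectional curvatures. The first statement is the part of \cite[Theorem 1.1]{ST2} that we use.

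\begin{theorem}[Mollification theorem 1.1 in \cite{ST2}]\label{STmoll}
Given $a,w>0$ and $\ep\in(0,\frac1{10})$, there are positive constants $T$, $v$, $\al$, $b$ and $c_0,c_1,\ldots$, depending only on $a$, $w$ and $\ep$, with the following property. Let $(N^3,g_0)$ be a Riemannian manifold in which $\B_{g_0}(x_0,1)$ is relatively compact, has volume at least $w$, and satisfies $\Ric_{g_0}\geq-a$. Then there is a smooth Ricci flow $g(t)$ on $\Om:=\B_{g_0}(x_0,1-\ep)$ for $t\in[0,T]$, with $g(0)=g_0$, such that for all $s,t\in[0,T]$:
\begin{itemize}
\item $\B_{g(t)}(x_0,1-2\ep)\subset\subset\Om$ and $\Vol\B_{g(t)}(x_0,1-2\ep)\geq v$;
\item on $\Om$ we have $\Ric_{g(t)}\geq-\al$ and, if $t>0$, $|\nabla^l\Rm|_{g(t)}\leq c_l\,t^{-1-l/2}$ for each $l\geq0$;
\item $d_{g_0}-b\sqrt t\leq d_{g(t)}\leq e^{\al t}d_{g_0}$ on $\B_{g(s)}(x_0,\frac12-2\ep)$.
\end{itemize}
\end{theorem}

\begin{lemma}[Local lemma 4.1 in \cite{ST2}; cf.\ Lemma 2.1 in \cite{ST1}]\label{local}
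For each $v>0$ there are $C_0(v)\geq1$ and $\hat T(v)>0$ with the following property. Let $(N^3,g(t))$, $t\in[0,T]$, be a smooth Ricci flow, and let $z\in N$ satisfy $\Vol\B_{g(0)}(z,1)\geq v$. Assume, for every $t\in[0,T]$, that $\B_{g(t)}(z,1)\subset\subset N$ and that $\Ric_{g(t)}\geq-1$ on this ball. Then
$$|\Rm|_{g(t)}(z)\leq\frac{C_0(v)}t\qquad\text{for }0<t\leq\min\{T,\hat T(v)\}.$$
\end{lemma}

\noindent
The last result is the classical compactness theorem of Cheeger, Gromov and Hamilton \cite{Ham}, in its form for balls; see \cite[\S4.1]{CZ} and also \cite[Appendix E]{KL}. It is usually stated with a lower bound for the injectivity radius at $x_i$, which follows from the hypotheses below by Bishop-Gromov and \cite{CGT}.

\begin{theorem}[Cheeger-Gromov compactness for balls]\label{CG}
Let $0<r<R$, and let $(N_i,h_i,x_i)$ be pointed Riemannian $n$-manifolds with $\B_{h_i}(x_i,R)\subset\subset N_i$. Assume that the volumes of these balls are bounded away from zero, and that for each $l\geq0$ the norm $|\nabla^l\Rm|_{h_i}$ is bounded on them independently of $i$. Then there is a smooth pointed Riemannian $n$-manifold $(N,h,p)$ with $\B_h(p,r)\subset\subset N$ and, along a subsequence, there are smooth embeddings $\Phi_i:\B_h(p,r)\to N_i$ with $\Phi_i(p)=x_i$ and $\Phi_i^*h_i\to h$ uniformly.
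\end{theorem}

\end{document}
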